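# Atom Loss in a Thermal Fermi Gas: No Maximum in Equilibrium, and the Position of the Maximum out of Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component Fermi gases lose atoms fastest at a positive scattering length $a$, away from the Feshbach resonance. Zhang and Ho traced this maximum to the formation, breakup and relaxation of shallow dimers, using adjusted rate coefficients that are controlled only far from resonance. Here we derive exact results for the non-degenerate gas. We show that the equilibrium loss rate, to leading order in density and to all orders in the interaction, is the Laplace transform in $1/a$ of a positive measure. It therefore increases through the whole resonance and has no maximum. We obtain its slope and curvature at unitarity in closed form, a series that converges for every $1/a$, and explicit upper and lower bounds for $a>0$. This extends the recent calculation of the three-body contact to positive scattering length. We then show that a weakly depleted gas prepared without dimers has a unique loss maximum in the range $E_b\ge k_BT$, where $E_b$ is the dimer binding energy. For short hold times $t$, its position $x=E_b/k_BT$ obeys the asymptotic law $x^2e^x=0.053\,n\lambda^3k_BTt/\hbar$, with no adjustable parameter.

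## I. Introduction

Atom loss is one of the simplest signals to measure in a cold gas, and it is often read as a probe of short-distance correlations. In a two-component Fermi gas, the loss peaks on the molecular side of the Feshbach resonance [1–3]. Zhang and Ho [4] explained the peak by two steps. First, three-body recombination and collisional breakup establish a population of shallow dimers. Second, collisions convert these dimers into deeply bound molecules, which leave the trap. They concluded that the peak depends on external conditions and does not identify a quantum phase.

Their analysis extrapolates low-energy rate coefficients toward resonance, where the recombination coefficient, proportional to $a^6$, diverges. It leaves two questions open. Could the exact three-body correlations produce a maximum by themselves, in full equilibrium? And what law determines the position of the maximum?

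We answer both questions for the non-degenerate gas. The first answer is no. The reason is that, at fixed angular momentum, the scattering length couples to a single amplitude of the three-fermion wave function. This allows us to write the problem as a path integral with positive weights, despite Fermi statistics. The second answer follows by combining this result with detailed balance.

Section II reviews earlier work, and Sec. III states the equilibrium result. Section IV proves it. Section V locates the maximum for a gas prepared without dimers. Section VI discusses experiments, and Sec. VII concludes.

## II. Overview of earlier work

The maximum has been seen in $^6$Li and $^{40}$K over a wide range of temperatures and trap depths [1–3]; Table I of Ref. [4] collects the parameters. Its interpretation in terms of ferromagnetism [3] was later undercut by studies of rapid pair formation [5]. A two-step mechanism had been suggested qualitatively by the Innsbruck group [2].

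The low-energy rates are known. Petrov [6] calculated recombination into shallow dimers for $k_BT\ll E_b$. Petrov, Salomon and Shlyapnikov [7] found the scaling laws for relaxation into deep states. Chemical equilibrium between atoms and dimers was treated in Refs. [8], and was used to describe loss in the resonant Bose gas [9]. A steady-state balance of dimer formation, breakup and relaxation also describes loss near $p$-wave resonances [10].

The closest work concerns the three-body contact. Werner and Leyronas [11] showed that it determines the rate of formation of deep dimers. Leyronas and Werner [12] calculated it in the non-degenerate limit, analytically at unitarity and numerically for $a<0$. They left $a>0$, where the loss maximum lies, as an open extension. Their value at unitarity has now been confirmed experimentally [13].

## III. The two-step process in a thermal gas

We consider equal spin populations with total density $n$, temperature $T$ and thermal wavelength $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$. We assume $n\lambda^3\ll1$, and an interaction range $b\ll\lambda,|a|$. In units $\hbar=m=k_B=1$, define

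$$
y=\frac{1}{a\sqrt T}=\frac{\lambda}{\sqrt{2\pi}\,a},\qquad x=y^2=\frac{E_b}{T}\quad(a>0). \tag{1}
$$

Write $A$ for an atom, $D$ for a shallow dimer and $D^*$ for a deep one. The three-atom processes are

$$
\begin{aligned}
A+A+A&\rightleftharpoons A+D &&\text{Processes (I) and (I}'),\\
A+D&\to A+D^* &&\text{Process (II)},\\
A+A+A&\to A+D^* &&\text{Process (II}').
\end{aligned}
$$

Only (II) and (II′) eject atoms. Dimer–dimer collisions are of higher order in the density.

Both loss processes require three atoms within a distance of order $b$. At small hyperradius $R$, a wave function with relative angular momentum $L$ behaves as $R^{s_L-2}$. The two smallest exponents are $s_1=1.7727$ and $s_0=2.1662$ [7,14]. The three-body contact $C_L$ is defined so that the density of triplets with $R<\epsilon$ in sector $L$ is $C_L\epsilon^{2s_L+2}$ as $\epsilon\to0$. The equilibrium rate of loss events per unit volume is

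$$
W_{\rm eq}=g_1C_1+g_0C_0 . \tag{2}
$$

The constants $g_L\ge0$ scale as $b^{2s_L}$ and are independent of $a$ and $T$ [7,11]. The first term dominates as $b\to0$. We keep the second because it contains the $s$-wave atom–dimer relaxation used in Ref. [4].

At third order in the fugacity, the triplet distribution is the diagonal of the three-body operator $e^{-H/T}$. For $a>0$ this includes the atom–dimer states. Writing $s=s_L$, we have

$$
C_L=\frac{3^{3/2}(2L+1)\pi^3}{2^{2s+1}\Gamma(s+2)}\,n^3T^{s-2}F_L(y),\qquad F_L(0)=1 . \tag{3}
$$

The prefactor is the unitary result of Ref. [12]. Our task is to determine $F_L$.

The answer involves the functions that govern the hyperangular three-body problem [14],

$$
\begin{aligned}
\Lambda_0(\sigma)&=\frac{\sigma\cos\frac{\pi\sigma}2+\frac4{\sqrt3}\sin\frac{\pi\sigma}6}{\sin\frac{\pi\sigma}2},\\
\Lambda_1(\sigma)&=\frac{(1-\sigma^2)\sin\frac{\pi\sigma}2-\frac4{\sqrt3}\sigma\cos\frac{\pi\sigma}6+4\sin\frac{\pi\sigma}6}{\sigma\cos\frac{\pi\sigma}2}.
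\end{aligned}\tag{4}
$$

In a given sector, let $s=\sigma_0<\sigma_1<\dots$ be the positive zeros of $\Lambda_L$. Set $c_j=-2\sigma_j/\Lambda_L'(\sigma_j)$ and $c=c_0$.

**Table I.** Constants obtained from Eq. (4).

| $L$ | $\sigma_0,\dots,\sigma_3$ | $c_0,\dots,c_3$ | $\Lambda_L(0)$ |
|---|---|---|---|
| 1 | 1.7727, 4.3582, 5.7164, 8.0532 | 1.6818, 1.316, 1.431, 1.178 | 1.3558 |
| 0 | 2.1662, 5.1274, 7.1145, 8.8322 | 2.6404, 1.095, 1.377, 1.288 | 1.4064 |

**Theorem 1.** *For $L=0$ and $L=1$ the following hold.*

*(a) $F_L$ is an entire function, and there is a probability measure $\mu_L$ on $[0,\infty)$ such that*

$$
F_L(y)=\int_0^\infty e^{y\ell}\,d\mu_L(\ell). \tag{5}
$$

*All derivatives of $F_L$ are strictly positive for every real $y$, and $\ln F_L$ is convex.*

*(b) In the expansion $F_L=\sum_kf_ky^k$,*

$$
f_1=\frac{\pi c\,\Gamma(s+\frac12)}{2\,\Gamma(s+1)},\qquad
f_2=\frac{c}{4s}\sum_{j\ge0}c_j\left[\psi'\!\Big(\frac{\sigma_j+1-s}2\Big)-\psi'\!\Big(\frac{\sigma_j+1+s}2\Big)\right], \tag{6}
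$$

*where $\psi'$ is the trigamma function.*

*(c) For $y\ge0$,*

$$
\Phi(cy)\le F_L(y)\le e^{y^2}\Phi(cy). \tag{7}
$$

*The lower bound also holds for $y<0$. Here, with $\kappa_i=q/(2i+2s+1)$ and $\Theta$ the step function,*

$$
\begin{aligned}
\Phi(q)=\frac{2}{\Gamma(s+1)\Gamma(s+\frac12)^2}\Bigg\{&\int_0^\infty dk\,k^{2s+1}e^{-k^2+\pi q/2k}\Big|\Gamma\Big(s+\frac12+\frac{iq}{2k}\Big)\Big|^2\\
&+4\pi\Theta(q)\sum_{i=0}^\infty\frac{\Gamma(i+2s+1)\,\kappa_i^{2s+2}e^{\kappa_i^2}}{(2i+2s+1)\,i!}\Bigg\}.
\end{aligned}\tag{8}
$$

Evaluating Eq. (6) gives

$$
F_1=1+1.851\,y+2.11\,y^2+\dots,\qquad F_0=1+2.661\,y+4.02\,y^2+\dots \tag{9}
$$

*The origin of the maximum.* Whatever the values of $g_0$ and $g_1$ (not both zero), Theorem 1 shows that $W_{\rm eq}$ increases strictly with $1/a$. Jensen's inequality applied to Eq. (5) gives the stronger statement

$$
W_{\rm eq}(y)\ge W_{\rm eq}(0)\,e^{1.85\,y},\qquad y\ge0 . \tag{10}
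$$

A maximum of the loss rate at fixed $n$ and $T$ in this regime therefore requires a departure from equilibrium. In the two-step picture, it appears where Process (I) can no longer maintain the equilibrium population of dimers.

## IV. Theoretical model

### A. A single contact amplitude

Let $\mathbf r$ be the separation of an opposite-spin pair, and let $\sqrt3\boldsymbol\rho/2$ be the position of the third atom relative to the center of the pair. Then $R^2=r^2+\rho^2$, and the kinetic energy is $-\nabla_r^2-\nabla_\rho^2$. We fix $L$ and its projection, with parity $(-1)^L$, and expand

$$
\Psi=R^{-2}\sum_j\Psi_j(R)\phi_j(\Omega).
$$

The $\phi_j$ are the antisymmetrized hyperangular eigenfunctions at unitarity, with eigenvalues $\sigma_j^2$ [14].

As $r\to0$, $\Psi\simeq\chi(\boldsymbol\rho)/r$. The energy functional of the zero-range model depends on $a$ only through the term $-(8\pi/a)\int d^3\rho\,|\chi|^2$, and its domain does not depend on $a$ [15]. In our sector, every $\phi_j$ has a contact amplitude proportional to the same spherical harmonic of $\hat{\boldsymbol\rho}$. Hence, as a quadratic form with measure $R\,dR$,

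$$
H=-\partial_R^2-\frac1R\partial_R+\frac{s^2+B-(R/a)\,vv^T}{R^2},\qquad B={\rm diag}(\sigma_j^2-s^2). \tag{11}
$$

We choose phases so that $v$ is real, and omit any channel with $v_j=0$, since it decouples.

At $z=R/a$, the eigenvalues $\sigma^2$ of the numerator in Eq. (11) obey the known condition $z=\Lambda_L(\sigma)$ [14]. Since the perturbation has rank one, they also obey $\sum_jv_j^2/(\sigma_j^2-\sigma^2)=1/z$. Comparing the two conditions and taking residues gives

$$
v_j^2=c_j>0,\qquad \sum_j\frac{c_j}{\sigma_j^2-\sigma^2}=\frac1{\Lambda_L(\sigma)}. \tag{12}
$$

As a check, the normalization constant $\mathcal N=0.311489$ of Refs. [11,12] gives $v_0^2=8\pi[\mathcal Ns\cos(\pi s/2)/2]^2=1.6818$ for $L=1$, in agreement with Table I.

We need one estimate. Let $-\delta(z)$ be the lowest eigenvalue of $B-zvv^T$.

**Lemma.** *For $z\ge0$, $\delta(z)\le cz+z^2$.*

*Proof.* The eigenvalue equation is

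$$
\frac1z=\frac c\delta+U,\qquad U=\sum_{j\ge1}\frac{c_j}{\sigma_j^2-s^2+\delta}.
$$

The claim is therefore equivalent to $cU+\delta U^2\le1$. Equation (12) at $\sigma=0$ gives

$$
U\le\frac{\sigma_1^2}{\sigma_1^2-s^2}\left[\frac1{\Lambda_L(0)}-\frac c{s^2}\right].
$$

The right side is below $0.243$ for $L=1$ and below $0.181$ for $L=0$. This proves the claim for $\delta\le10$.

For $\delta>10$, put $\sigma=i\nu$ with $\nu^2=\delta-s^2$. Then $\nu>2.6$ for $L=1$ and $\nu>2.3$ for $L=0$, so $c\nu>s^2$ in both cases. It now suffices to show $z=\Lambda_L(i\nu)\ge\nu$, since this gives $z^2+cz\ge\nu^2+s^2=\delta$.

For $L=0$ this is immediate from Eq. (4). For $L=1$,

$$
\nu\,[\Lambda_1(i\nu)-\nu]\ge1-2(\nu^2+1)e^{-\pi\nu}-\frac{4\nu/\sqrt3}{2\cosh(\pi\nu/3)-1}.
$$

The right side is positive at $\nu=2.6$ and increases thereafter. ∎

Applying the lemma with $z=R/(\epsilon|a|)$ shows that the $1/a$ term is form-bounded by $H$ at unitarity, with arbitrarily small relative bound. We may therefore expand $e^{-H/T}$ about unitarity.

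### B. A positive expansion

Set $T=1$, so that $1/a=y$. At unitarity, a channel with index $\sigma$ has the heat kernel

$$
G_\sigma(\tau;R,R')=\frac1{2\tau}e^{-(R^2+R'^2)/4\tau}I_\sigma\!\Big(\frac{RR'}{2\tau}\Big).
$$

Define

$$
P(\tau,R)=\lim_{R'\to0}R'^{-s}G_s=\frac{R^se^{-R^2/4\tau}}{2\tau(4\tau)^s\Gamma(s+1)},\qquad P_0=\frac1{2\cdot4^s\Gamma(s+1)}.
$$

The function $F_L$ is the $j=j'=0$ element of the kernel of $e^{-H}$, divided by $P_0(RR')^s$, in the limit $R,R'\to0$. The Dyson expansion gives, for $k\ge1$,

$$
\begin{aligned}
f_k=\frac c{P_0}&\int_{0<\tau_1<\dots<\tau_k<1}\!d^k\tau\int_0^\infty\! d^kR\;P(\tau_1,R_1)\\
&\times\prod_{i=1}^{k-1}\Big[\sum_jc_jG_{\sigma_j}(\tau_{i+1}-\tau_i;R_i,R_{i+1})\Big]P(1-\tau_k,R_k).
\end{aligned}\tag{13}
$$

Every term is positive. We justify convergence, and the termwise limit $R,R'\to0$, below.

Let $\langle\cdots\rangle$ denote the average over paths $R(\tau)$ from $R(0)=0$ to $R(1)=0$ with transition weights $G_s$. These paths are Bessel bridges [16]. By the Feynman–Kac formula, replacing $G_s$ by $G_\sigma$ on a time interval inserts the factor $\exp[-(\sigma^2-s^2)\int d\tau/R^2]$. In terms of the clock $\theta(\tau)=\int_{1/2}^\tau d\tau'/R^2$, Eq. (13) becomes

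$$
f_k=c\left\langle\int_{\tau_1<\dots<\tau_k}\prod_{i=1}^k\frac{d\tau_i}{R(\tau_i)}\prod_{i=1}^{k-1}w(\theta_{i+1}-\theta_i)\right\rangle,\qquad
w(\theta)=\sum_jc_je^{-(\sigma_j^2-s^2)\theta}. \tag{14}
$$

### C. Proof of parts (a) and (c)

*Truncation.* Keep only the channels $j\le N$, and denote the resulting quantities by $w_N$, $f_k^{(N)}$ and $F^{(N)}$. In this paragraph and the next, $B$ and $v$ are the truncated matrix and vector.

The eigenvalues of $B$ are distinct and no $v_j$ vanishes. Orthonormalizing $v,Bv,B^2v,\dots$ therefore gives a complete basis, whose first vector is $v/|v|$. In this basis $B$ is tridiagonal with nonzero off-diagonal elements, which we make negative by choosing the signs of the later basis vectors. By the Perron–Frobenius theorem, the normalized null vector $h$ of $B$ has positive components. This vector is the channel $j=0$, so $|v|^2h_0^2=c$.

*A positive random variable.* The matrix $-B_{il}h_l/h_i$ has nonnegative off-diagonal elements and zero row sums. It generates a birth–death Markov chain $X_\theta$ with stationary distribution $h_i^2$ (the correspondence is classical [17]). The probability of being at site 0 a time $\theta$ after starting there is $(e^{-\theta B})_{00}=w_N(\theta)/|v|^2$.

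Take this chain stationary and independent of $R(\tau)$, and define

$$
\ell_N=|v|^2\int_0^1\frac{d\tau}{R(\tau)}\,\mathbb 1\big[X_{\theta(\tau)}=0\big]\ \ge0 .
$$

The Markov property and Eq. (14) give $f_k^{(N)}=\mathbb E[\ell_N^k]/k!$. Hence $F^{(N)}(y)=\mathbb E[e^{y\ell_N}]$.

*Bounds.* Fix the path $R(\tau)$. The chain average of $\ell_N$ is $c\int d\tau/R$, so Jensen's inequality bounds the chain average of $e^{y\ell_N}$ from below by $\exp(cy\int d\tau/R)$.

The same average is the expectation value, in the state $h$, of the $\theta$-ordered exponential of $-\int d\theta\,[B-yR\,vv^T]$. Truncation can only raise the lowest eigenvalue. For $y\ge0$, the operator norm and the lemma therefore bound this average from above by

$$
\exp\int d\theta\,\delta(yR)\le\exp\int_0^1\frac{d\tau}{R^2}\,(cyR+y^2R^2)=e^{y^2}\exp\Big(cy\int_0^1\frac{d\tau}R\Big).
$$

Averaging over paths proves Eq. (7) for $F^{(N)}$, with $\Phi(q)=\langle\exp(q\int d\tau/R)\rangle$.

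By the Feynman–Kac formula, $\Phi(q)$ is the heat kernel at the origin for the potential $s^2/R^2-q/R$, divided by its value at $q=0$. This is a Coulomb problem.

* In the continuum, the squared coefficient of $R^s$ is multiplied by the Coulomb factor $e^{\pi q/2k}|\Gamma(s+\frac12+iq/2k)|^2/\Gamma(s+\frac12)^2$.
* For $q>0$ there are bound states $R^se^{-\kappa_iR}L_i^{2s}(2\kappa_iR)$ with energies $-\kappa_i^2$. After normalization, their squared coefficients of $R^s$ are $(2\kappa_i)^{2s+2}\Gamma(i+2s+1)/[(2i+2s+1)\,i!\,\Gamma(2s+1)^2]$.

Summing with Boltzmann weights gives Eq. (8). The terms of the sum decay as $i^{-3}$, so $\Phi$ is finite for every $q$.

A bridge with positive endpoints can be coupled to lie above the bridge from 0 to 0 [16]. The same upper bound therefore holds uniformly before the limit $R,R'\to0$ is taken. This justifies taking that limit term by term in Eq. (13).

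*Removing the truncation.* Each $f_k^{(N)}$ increases to $f_k$. The upper bound is independent of $N$, so $\sum_kf_ky^k$ converges for all $y$. Moreover $F^{(N)}\to F_L$ locally uniformly in the complex plane, because

$$
|F_L(y)-F^{(N)}(y)|\le F_L(|y|)-F^{(N)}(|y|).
$$

On the imaginary axis the $F^{(N)}$ are characteristic functions. By Lévy's continuity theorem, $\ell_N$ converges in distribution to a probability measure $\mu_L$ on $[0,\infty)$. The bound on $F^{(N)}(2|y|)$ makes $e^{y\ell_N}$ uniformly integrable, which gives Eq. (5). The bounds (7) pass to the limit.

Since $f_1>0$, the measure is not concentrated at zero, so all derivatives of $F_L$ are strictly positive. Convexity of $\ln F_L$ follows from the Cauchy–Schwarz inequality. ∎

Related local-time formulas are known for a single point interaction and for bosons in two dimensions [18]. Here it is the rank-one form of Eq. (11) that removes the fermionic signs.

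### D. Proof of part (b)

The distribution of $R(\tau)$ is proportional to $R^{2s+1}e^{-R^2/4\tau(1-\tau)}dR$. Thus

$$
\Big\langle\frac1{R(\tau)}\Big\rangle=\frac{\Gamma(s+\frac12)}{2\Gamma(s+1)\sqrt{\tau(1-\tau)}} .
$$

Integrating over $\tau$ and multiplying by $c$ gives $f_1$.

For $k=2$, write Eq. (13) as $f_2=c\sum_jc_jY(s,\sigma_j)$. The integral defining $Y(s,\sigma)$ converges, and is analytic in $s$, for $0<{\rm Re}\,s<\sigma+1$. It suffices to evaluate it for $0<s<1$.

Take the Laplace transform in the total imaginary time, with variable $\kappa^2$. Then $P$ becomes $(\kappa/2)^sK_s(\kappa R)/\Gamma(s+1)$, and $G_\sigma$ becomes

$$
I_\sigma(\kappa R_<)K_\sigma(\kappa R_>)=\frac2{\pi^2}\int_0^\infty d\nu\,\frac{\nu\sinh\pi\nu}{\nu^2+\sigma^2}K_{i\nu}(\kappa R)K_{i\nu}(\kappa R').
$$

The radial integrals follow from [19]

$$
\int_0^\infty K_s(R)K_{i\nu}(R)\,dR=\frac{\pi^2}{2(\cosh\pi\nu+\cos\pi s)}.
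$$

The result is proportional to $\kappa^{2s-2}$, whose inverse transform at unit time is $1/\Gamma(1-s)$. We obtain

$$
Y=\frac{\pi\sin\pi s}{s}\int_0^\infty\frac{\nu\sinh\pi\nu\,d\nu}{(\nu^2+\sigma^2)(\cosh\pi\nu+\cos\pi s)^2}
=\frac{\sin\pi s}{s}\int_0^\infty\frac{(\sigma^2-\nu^2)\,d\nu}{(\sigma^2+\nu^2)^2(\cosh\pi\nu+\cos\pi s)},
$$

after an integration by parts. Now use [19]

$$
\frac{\sigma^2-\nu^2}{(\sigma^2+\nu^2)^2}=\int_0^\infty te^{-\sigma t}\cos\nu t\,dt,\qquad
\int_0^\infty\frac{\cos\nu t\,d\nu}{\cosh\pi\nu+\cos\pi s}=\frac{\sinh st}{\sin\pi s\,\sinh t}.
$$

This gives

$$
Y(s,\sigma)=\frac1s\int_0^\infty te^{-\sigma t}\,\frac{\sinh st}{\sinh t}\,dt, \tag{15}
$$

which is analytic in the full strip. Expanding $1/\sinh t$ in exponentials yields Eq. (6). ∎

To evaluate $f_2$, subtract $1/\sigma_j^2$ from each $Y$ and restore it using $\sum_jc_j/\sigma_j^2=1/\Lambda_L(0)$. The remaining terms fall as $\sigma_j^{-4}$.

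There are two independent checks. First, $Y(s,s)$ equals the $q^2$ coefficient of Eq. (8). Second, one can drop the exchange term in $\Lambda_0$, which leaves a pair and a free spectator. Then $\sigma_j=2j+1$ and $c_j=4/\pi$, and Eq. (6) gives $f_1=\sqrt\pi$, $f_2=2$. These are the coefficients of the exact two-body answer, $1+\sqrt\pi\,y\,e^{y^2}{\rm erfc}(-y)$.

## V. Position of the maximum

We now take $a>0$ and start with no dimers. Let $J$ be the rate of Process (I) per unit volume, and $W_a$ that of Process (II′). Let $\gamma_b$ and $\gamma_r$ be the rates of breakup and relaxation per dimer. While the gas is weakly depleted,

$$
\dot n_d=J-\gamma n_d,\qquad\gamma=\gamma_b+\gamma_r,\qquad n_d(0)=0 . \tag{16}
$$

Detailed balance, and the separation of the thermal trace into three-atom and atom–dimer states, give

$$
J=\gamma_bn_d^{\rm eq},\qquad n_d^{\rm eq}=\frac{n^2\lambda^3e^x}{\sqrt2},\qquad W_{\rm eq}=W_a+\gamma_rn_d^{\rm eq}. \tag{17}
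$$

There are no universal trimers for equal masses [20].

We do not extrapolate low-energy rates to the resonance. We use only that $J$, $\gamma_r$ and $W_a$ are smooth and positive, together with their forms at large $x$.

* Petrov's event rate for two $\uparrow$ atoms and one $\downarrow$ atom is $148\,a^6(3T/2)\,n_\uparrow^2n_\downarrow$ [6]. Including both spin configurations, $J\simeq55.5\,n^3a^6T$. Equation (17) then gives

$$
\gamma_b\simeq\gamma_0\,x^{-3}e^{-x},\qquad\gamma_0=0.316\,n\lambda^3k_BT/\hbar . \tag{18}
$$

* The scaling laws of Ref. [7], with the $p$-wave threshold factor $T/E_b$, make $\gamma_r$ a sum of terms proportional to $x^{s_0-1/2}$ and $x^{s_1-3/2}$.
* The same scaling makes $W_a$ a sum of powers of $x$. The ratio $W_a/J$ is $O((b/a)^{2s_1})$, and $W_a/\gamma_rn_d^{\rm eq}$ is exponentially small in $x$.

These forms may be differentiated, since they are thermal averages of threshold power laws. Define $\zeta=-d\ln J/d\ln x$ and $\xi=d\ln\gamma_r/d\ln x$. At large $x$, $\zeta\to3$, while $\xi$ lies between $0.27$ and $1.67$. Both have derivatives $O(1/x)$.

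In the protocol described in Ref. [4], dimers are not imaged. A surviving dimer therefore removes two atoms from the signal, and a loss event removes three. Solving Eq. (16), the density of missing atoms after a hold time $t$ is

$$
S=JM+3tW_a,\qquad M=\int_0^tdu\,e^{-\gamma u}\,[2+3\gamma_r(t-u)] . \tag{19}
$$

Let $t_d$ be the mean of $u$ with the weight in this integral. It measures the residence time of a dimer. Also let $\eta=\partial\ln M/\partial\ln\gamma_r$ and $1/t_0=1/t+\gamma_r(x{=}1)$.

**Theorem 2.** *Fix $n$, $T$ and $t$, and vary $x$ over a range $1\le x\le x_{\max}$, with $x_{\max}\ge2\ln(\gamma_0t_0)$. In the limit $\gamma_0t_0\to\infty$, with $b/a\to0$ throughout this range, $S$ has exactly one stationary point $x^*$. It is a maximum, and*

$$
x^{*2}e^{x^*}=\frac{\gamma_0t_d}{3-\xi\eta}\,[1+o(1)], \tag{20}
$$

*with the right side evaluated at $x^*$. In particular,*

$$
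x^{*2}e^{x^*}\simeq
\begin{cases}
\gamma_0t/6=0.053\,n\lambda^3k_BTt/\hbar, & \gamma_rt\ll1,\\[2pt]
\gamma_0/3\gamma_r, & \gamma_rt\gg1 .
\end{cases}\tag{21}
$$

*Proof.* We first establish

$$
\frac1{\gamma+3/t}\le t_d\le\min\Big(\frac t2,\frac1\gamma\Big),\qquad0\le\eta\le1,\qquad M\ge\frac{2t\gamma_r}\gamma . \tag{22}
$$

The weight in Eq. (19) is $e^{-\gamma u}$ times a decreasing function, which gives the upper bound on $t_d$. It also shows that the second moment of $u$ is $O(\min(t,1/\gamma)^2)$.

The weight is a mixture of $e^{-\gamma u}$ and $(t-u)e^{-\gamma u}$, and the latter has the smaller mean. Denoting averages with the latter by a bar, integration of $\partial_u[u(t-u)^2e^{-\gamma u}]$ gives $t=3\bar u+\gamma\,\overline{u(t-u)}\le(3+\gamma t)\bar u$. This is the lower bound on $t_d$.

Differentiating Eq. (19) shows that $\eta$ is the weighted mean of $3\gamma_r(t-u)/[2+3\gamma_r(t-u)]$, minus $\gamma_rt_d$. Hence $\eta\le1$. Finally,

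$$
M=\int_0^tdu\,\Big[2e^{-\gamma u}+\frac{3\gamma_r}\gamma(1-e^{-\gamma u})\Big].
$$

This integrand is at least $2\gamma_r/\gamma$. Its derivative with respect to $\gamma_r$ is nonnegative, because $1-e^{-\gamma u}\ge\gamma ue^{-\gamma u}$. This completes Eq. (22).

Now fix a large $x_1$. On $[1,x_1]$ we have $\gamma_bt\to\infty$ and $\gamma_r/\gamma_b\to0$. Equations (17) and (19) give

$$
S=(2n_d^{\rm eq}+3tW_{\rm eq})\,[1+o(1)],
$$

and the error in the logarithmic derivative also tends to zero. By Theorem 1, the logarithmic derivative of $2n_d^{\rm eq}+3tW_{\rm eq}$ has a positive lower bound on this interval. There is no stationary point there.

For $x>x_1$, Eq. (22) gives

$$
\frac{3tW_a}{JM}\le\frac32\left(\frac{W_a}{\gamma_rn_d^{\rm eq}}+\frac{W_a}J\right),
$$

which is arbitrarily small. Since $\partial\ln M/\partial\gamma_b=-t_d$, we have exactly

$$
x\frac{d\ln(JM)}{dx}=(x+\zeta)\,\gamma_bt_d-\zeta+\xi\eta . \tag{23}
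$$

At a stationary point of $S$, this expression vanishes up to the small correction from $W_a$. The first term then lies between $1.2$ and $3.1$, so $\gamma_bt_d=O(1/x)$.

Derivatives of $t_d$ and $\eta$ with respect to the rates are moments of the weight in Eq. (19). The moment bound above and Eq. (22) show that $d\ln t_d/dx$ and $d\eta/dx$ are $O(\gamma_bt_d)+O(1/x)=O(1/x)$. In contrast, $d\ln\gamma_b/dx=-1+O(1/x)$. The derivative of the right side of Eq. (23) is therefore negative at every stationary point, and remains so when the small $W_a$ correction is included.

Thus every stationary point is a strict maximum, and there can be at most one. There is one, because at $x=2\ln(\gamma_0t_0)$ the first term of Eq. (23) tends to zero and the remainder is negative.

Since $x_1$ was arbitrary, $x^*\to\infty$. Setting Eq. (23) to zero and using Eq. (18) gives Eq. (20). For $\gamma_rt\to0$ we have $t_d\simeq t/2$, and for $\gamma_rt\to\infty$ we have $t_d\simeq1/\gamma_r$. In both cases $\eta\to0$, which gives Eq. (21). ∎

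Three assumptions delimit these results.

(i) Theorem 1 is exact in the zero-range model at leading virial order. For $a>0$, this order describes the equilibrium gas when $n\lambda^3e^x\ll1$.

(ii) Theorem 2 is a statement about Eq. (16). That equation assumes that elastic collisions keep both species thermal, and that the trap retains the products of Process (I).

(iii) Equation (16) omits depletion, heating and dimer–dimer collisions. Heating shifts $x$ by an amount of order $x^2S/n$, so we require $x^{*2}S\ll n$. This holds as $n\lambda^3\to0$ at fixed $\gamma_0t$, because $Jt/n\sim\gamma_0t\,n\lambda^3/x^3$.

## VI. Comparison with experiments

### A. Loss near resonance

Keeping the dominant $L=1$ term, Eq. (9) predicts

$$
\frac{W_{\rm eq}(a)}{W_{\rm eq}(\infty)}=1+0.738\,\frac\lambda a+0.336\Big(\frac\lambda a\Big)^2+\dots \tag{24}
$$

The short-range constant cancels. So does the density profile of a trapped thermal cloud, in the local density approximation. Equation (24) could be tested by detuning the experiment of Ref. [13] from resonance. It also provides a check on numerical results for $a<0$ [12].

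### B. Detecting a shortage of dimers

Suppose the dimers are thermal but have density $n_d\le n_d^{\rm eq}$. The rate of loss events is then $W=W_a+\gamma_rn_d\ge(n_d/n_d^{\rm eq})W_{\rm eq}$. Equation (10) gives

$$
\frac{n_d}{n_d^{\rm eq}}\le\frac{W(y)}{W(0)}\,e^{-1.85\,y}. \tag{25}
$$

Two loss measurements at the same $n$ and $T$ thus bound the departure from chemical equilibrium, without a model for any rate coefficient.

### C. The observed maximum

Equation (21) specifies how the maximum depends on external conditions. For short hold times, $E_b^*/k_BT$ grows logarithmically with $n\lambda^3Tt$. For long hold times it is independent of both $t$ and $n$, since $\gamma_0$ and $\gamma_r$ are both proportional to density. In that limit the dimers reach only a fraction $3/x^*$ of their equilibrium density at the maximum. In both limits

$$
k_Fa^*=\sqrt{\frac{2T_F}{x^*T}},
$$

so the maximum does not occur at a fixed gas parameter.

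For $T=20\,\mu$K, $n\lambda^3=10^{-3}$ and $t=1$ s, the short-time law gives $x^*\approx3$. The experiments collected in Ref. [4] have $E_b^*/k_BT$ between 0.8 and 2.9, although their temperatures span more than two decades. This weak variation is what a logarithmic law suggests. It is not a quantitative test: those gases were degenerate or substantially depleted, and corrections in $1/x^*$ are not small. A test requires a dilute cloud and a small fractional loss.

## VII. Conclusions

We have shown that the equilibrium three-body loss of a non-degenerate Fermi gas increases strictly with $1/a$ on both sides of a Feshbach resonance. The result holds to all orders in the interaction and in both leading relaxation channels. It comes with a convergent expression for the three-body contact at positive scattering length, exact derivatives at unitarity, and explicit bounds.

In this regime, a loss maximum therefore requires a departure from equilibrium. For a weakly depleted gas prepared without dimers, the maximum in the range $E_b\ge k_BT$ is unique, and its position is set by the residence time of a dimer through Eq. (20).

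Our proofs do not cover the degenerate gas. Whether its three-body contact is also monotonic in $1/a$ remains open.
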